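\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Heis}{\mathcal{H}}

\begin{document}

\title{Localizations of free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Farjoun's nilpotency question for free nilpotent groups of finite rank. In rank at least $2$, all localizations of the free nilpotent group of class $c$ are nilpotent if and only if $c\le 3$. The failure from class $4$ on is caused by one finite $2$-group: every finitely generated nilpotent group mapping onto it has a finitely presented localization that contains a non-abelian free group. We also construct a torsion-free nilpotent group of class $3$ with a local embedding into a torsion-free non-solvable group.
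\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f\colon G\to H$ be a homomorphism of groups. A group $Y$ is \emph{$f$-local} if each homomorphism $G\to Y$ factors through $f$ in exactly one way, and $f$ is \emph{local} if $H$ is $f$-local. Up to isomorphism, the local homomorphisms out of $G$ are the maps $G\to LG$, where $L$ runs over the localizations (idempotent monads) of the category of groups \cite{Casacuberta,Libman}. We call their targets the \emph{localizations of $G$}.

Farjoun asked whether $LG$ is nilpotent whenever $G$ is. This is known to hold when:
\begin{itemize}
\item $G$ has class at most $2$ \cite[Theorem~3.3]{Libman};
\item $G$ is a finite $p$-group of class $3$ and $LG$ is finite \cite{Aschbacher};
\item $L$ is right exact \cite{AIP};
\item $L$ is induced by a binomial ring \cite{IKK}.
\end{itemize}
Ivanov and Kadantsev \cite{IK} recently showed that it fails in general: for odd $p$, a certain group of order $p^6$ and class $3$ has a non-nilpotent localization.

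The problem is therefore to decide for which nilpotent groups the answer is positive. The argument of \cite{IK} depends on the finiteness of the source. It does not reach the finitely generated torsion-free groups, that is, the fundamental groups of closed nilmanifolds. Two questions come first.

\begin{question}
Are all localizations of a free nilpotent group nilpotent?
\end{question}
\begin{question}
Let $G\to H$ be a local homomorphism of torsion-free groups, with $G$ nilpotent. Is $H$ nilpotent?
\end{question}

For free solvable groups the analogue of Question~1 has a negative answer \cite{OSullivan}. Our main theorem answers Question~1 for every finite rank and every class. Write $N_{r,c}$ for the free nilpotent group of rank $r$ and class $c$.

\begin{thmA}
Let $2\le r<\infty$. All localizations of $N_{r,c}$ are nilpotent if and only if $c\le 3$. For $c\ge4$, there is a local embedding of $N_{r,c}$ into a group containing a non-abelian free group.

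The first assertion also holds for $\Pi/\gamma_{c+1}\Pi$, where $\Pi$ is a closed orientable surface group of genus at least $2$ or a finitely generated non-abelian right-angled Artin group.
\end{thmA}

The negative half is a case of a much wider obstruction.

\begin{thmB}
There is a $2$-generator group $P$ of order $2^{22}$ and class $4$ with the following property. Every finitely generated nilpotent group $G$ that maps onto $P$ has a finitely presented localization containing a non-abelian free group. If $G$ is torsion-free, it also has a local embedding into a group containing a non-abelian free group.
\end{thmB}

The hypothesis is common. There is an absolute constant $s$ such that it holds for the nilpotent quotients $\Pi/\gamma_{c+1}\Pi$, $c\ge4$, of every finite presentation $\Pi$ with $k$ relators and at least $2sk+4$ generators (Lemma~\ref{lemma:few-relators}). The case $G=P$ also answers Question~4 of \cite{IK}, on finite $2$-groups.

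Question~2 has a negative answer in the least possible class.

\begin{thmC}
There is a $4$-generator torsion-free nilpotent group $Q$ of class $3$ with a local embedding into a torsion-free group containing a non-abelian free group.
\end{thmC}

The positive half of Theorem~A extends the class~$2$ theorem, with no assumption on the localization. Let $\Heis=N_{2,2}$ be the Heisenberg group. Call a finitely generated group $G$ \emph{Heisenberg-split} if $G/G'$ is torsion-free and some homomorphism $G\to\Heis^n$ induces a split injection $G'/\gamma_3G\to(\Heis')^n\cong\Z^n$.

\begin{thmD}
Every localization of a Heisenberg-split group of class at most $3$ is nilpotent of class at most $3$.
\end{thmD}

The proofs of Theorems B and C have three steps.
\begin{enumerate}
\item We find a nilpotent group with a non-central abelian verbal subgroup $W$ that the relevant non-surjective homomorphisms cannot detect (Sections \ref{section:P} and~\ref{section:Q}).
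\item We embed $W$ centrally in a perfect group $K$ whose endomorphisms are all known. It is an amalgam built from the $(2,3,7)$ triangle group (Section~\ref{section:K}).
\item We attach finitely many copies of $K$ to $G$ (Section~\ref{section:H}).
\end{enumerate}
Theorem~D is independent of this and is proved in Section~\ref{section:three}. The appendix collects what we need about the triangle group.

Several ideas come from earlier work. Gluing an equivariant perfect central extension to a non-central subgroup of the source is the idea of \cite{IK}, and Section~\ref{section:H} follows the plan of their locality proof. Rigid targets were used in \cite{GRS}, and amalgams in \cite{Przezdziecki}. Lemma~\ref{lemma:centres} is essentially the argument of the class~$2$ theorem, and fibre products are used in a similar way in \cite{AIP}. The new ingredients are the groups $P$ and $Q$, the control of infinite nilpotent subgroups of the target, and the extension of derivations in Section~\ref{section:three}. No monster groups are needed.

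We do not obtain a criterion for all finitely generated nilpotent groups, and we do not treat class $3$ in infinite rank.

\begin{question}
Is there an algorithm that decides whether a finitely generated nilpotent group has only nilpotent localizations?
\end{question}
\begin{question}
Are all localizations of a free nilpotent group of class $3$ and infinite rank nilpotent?
\end{question}

\subsection*{Conventions}
Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed. The lower and upper central series are $\gamma_iG$ and $Z_i(G)$. The verbal subgroup of $G$ for a variety $\V$ is $\V(G)$.

For any $f$, the $f$-local groups are closed under limits. This includes products, fibre products and kernels, as well as intersections and preimages of local subgroups. It also includes centralizers of subsets, which are equalizers of inner automorphisms.

\section{The finite \texorpdfstring{$2$}{2}-group \texorpdfstring{$P$}{P}}\label{section:P}

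Consider the ring
\[
\mathcal O=\Z[\xi,\eta]\big/\big(8,\ (\xi,\eta)^3,\ 2\xi^2-4\xi\eta,\ 2\eta^2-4\xi\eta\big),
\]
its ideal $\m=(\xi,\eta)$, and the element $t=4\xi\eta$. Comparing coefficients shows that $|\mathcal O|=2^{14}$ and $t\ne0$. The product $\nu t$ is $t$ or $0$ according as the constant term of $\nu\in\mathcal O$ is odd or even. If $\lambda\equiv i\xi+j\eta$ and $\mu\equiv i'\xi+j'\eta$ modulo $\m^2$, then
\begin{equation}\label{eq:forms}
4\lambda\mu=(ij'-i'j)\,t,\qquad 2\lambda^2=(i^2+ij+j^2)\,t.
\end{equation}

The derived subgroup of the free metabelian group on $x,y$ is the free $\Z[x^{\pm1},y^{\pm1}]$-module on $[x,y]$. Map this ring onto $\mathcal O$ by $x\mapsto1+\xi$, $y\mapsto1+\eta$. This gives a quotient group $P_0$ with $P_0/P_0'\cong\Z^2$ and $P_0'=\mathcal O$, where $[x,y]$ corresponds to $1\in\mathcal O$. We write $P_0'$ additively. Since
\[
[x^{16},y]=\sum_{i=0}^{15}(1+\xi)^i=16+120\xi+560\xi^2=0,
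\]
the element $x^{16}$ is central, and so is $y^{16}$. Put
\[
P:=P_0/\langle x^{16},y^{16}\rangle.
\]
Then $P'=\mathcal O$ and $\gamma_{i+2}P=\m^i$, so $P$ has order $2^{22}$ and class $4$.

Each $g\in P$ acts on $P'$ as multiplication by some $1+\partial g$, with $\partial g\in\m$. Thus $[u,g]=u\,\partial g$ for $u\in P'$. If $g\equiv x^iy^j$ and $h\equiv x^{i'}y^{j'}$ modulo $P'$, then
\[
\partial g\equiv i\xi+j\eta \pmod{\m^2},\qquad [g,h]\equiv ij'-i'j\pmod\m.
\]
In particular, $g$ and $h$ generate $P$ exactly when $[g,h]$ has odd constant term. In that case \eqref{eq:forms} gives $4\,\partial g\,\partial h=2(\partial h)^2=t$.

Consider the word
\[
\ell(g,h)=[g,h,g]^4\,[g,h,g,h]\,[g,h,h,h].
\]
Its value in $P$ is $[g,h]\cdot\big(4\,\partial g+\partial g\,\partial h+(\partial h)^2\big)$.

\begin{proposition}\label{prop:P}
Every proper subgroup of $P$ satisfies the law $\ell=1$. The verbal subgroup $\ell(P)$ is abelian, and its centralizer lies in the Frattini subgroup $\Phi(P)$.
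\end{proposition}
\begin{proof}
Suppose $\langle g,h\rangle\neq P$.

\noindent\textit{Case $g\notin\Phi(P)$.} Choose $g'$ with $P=\langle g,g'\rangle$, and put $\lambda=\partial g$, $\mu=\partial g'$, $\nu=[g,g']$. Then $h=g^kg'^{\,2m}u$ with $k,m\ge0$ and $u\in P'$. Hence $\partial h\equiv k\lambda+2m\mu$ modulo $\m^2$, and
\[
[g,h]=[g,u]+[g,g'^{\,2m}]\equiv-u\lambda+\nu\big(2m+m(2m-1)\mu\big)\pmod{\m^2}.
\]
We have $4\lambda^2=0$, $4\lambda\mu=2\lambda^2=t$ and $\nu t=t$. Therefore $[g,h]\cdot4\,\partial g=mt$, while
\begin{align*}
[g,h]\cdot\partial h\,(\partial g+\partial h)
&=2m\nu\,(k\lambda+2m\mu)\big((k+1)\lambda+2m\mu\big)\\
&=m\big(k(k+1)+m(2k+1)\big)t=m^2t.
\end{align*}
So $\ell(g,h)=(m+m^2)t=0$.

\noindent\textit{Case $g\in\Phi(P)$.} Write $g\equiv g_0^2$ modulo $P'$. Then $\partial g\equiv2\,\partial g_0$ modulo $\m^2$, and $[g,h]\equiv2[g_0,h]$ modulo $\m$. So $[g,h]\cdot4\,\partial g=0$ and
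\[
\ell(g,h)=[g_0,h]\cdot\big(4\,\partial g_0\,\partial h+2(\partial h)^2\big).
\]
If $g_0$ and $h$ generate $P$, the second factor is $t+t=0$. Otherwise the first factor has even constant term and the second is a multiple of $t$. Again $\ell(g,h)=0$.

Finally, $\ell(P)\subseteq P'$ is abelian. Any $h\notin\Phi(P)$ belongs to a generating pair $g,h$, and then $[\ell(g,h),h]=[g,h]\cdot4\,\partial g\,\partial h=t\ne0$.
\end{proof}

The next lemma is not needed for Theorems A--D. Let $I$ be the augmentation ideal of $\mathbb F_2P$, and choose $s$ with $I^{s+1}=0$.

\begin{lemma}\label{lemma:few-relators}
A group $\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle$ with $n\ge2sk+4$ maps onto $P$.
\end{lemma}
\begin{proof}
For $\epsilon\in\{0,1\}^n$, send $x_i$ to $x^{\epsilon_i}$ if $i\le n/2$ and to $y^{\epsilon_i}$ otherwise. In $\mathbb F_2P$ we have $g^{\epsilon_i}=1+\epsilon_i(g-1)$. So the coefficient of $1$ in the image of $r_j$ is a polynomial in $\epsilon$ of degree at most $s$, and it is non-zero exactly when $r_j$ is killed. The product of these $k$ polynomials is non-zero at $\epsilon=0$. By the Reed--Muller bound it is non-zero at $2^{n-sk}$ or more points. At most $2^{\lceil n/2\rceil+1}<2^{n-sk}$ points vanish on one of the two halves of the coordinates. Any other solution gives an epimorphism.
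\end{proof}

\section{The torsion-free group \texorpdfstring{$Q$}{Q}}\label{section:Q}

Let $V=\Q^4$, and let $\Lambda^2V=\Lambda^+\oplus\Lambda^-$ be the splitting into self-dual and anti-self-dual bivectors for the standard metric. The wedge pairing is positive definite on $\Lambda^+$ and negative definite on $\Lambda^-$, and the two are orthogonal. This has three consequences.
\begin{enumerate}
\item[(a)] No non-zero element of $\Lambda^-$ is decomposable.
\item[(b)] An alternating form on $V$ that vanishes on $\Lambda^-$ is zero or non-degenerate.
\item[(c)] If $g\in GL_4(\R)$ preserves $\Lambda^-\otimes\R$, then $g\in\R_{>0}\cdot SO(4)$.
\end{enumerate}
For (c), note that $\det g>0$ and that $g$ also preserves $\Lambda^+\otimes\R$. After scaling $g$ to determinant $1$, the map $\Lambda^2g$ is orthogonal, which forces all singular values of $g$ to be $1$.

Let $L_3$ be the degree $3$ part of the free Lie algebra on $V$, and put $T=L_3/[\Lambda^-,V]$. Then $\dim T\ge20-12=8$, and we have a bracket $\Lambda^+\otimes V\to T$. Define
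\[
\delta\colon\Hom(V,\Lambda^+)\to\Hom(\Lambda^-,T)
\]
by letting $\delta\tau$ be the restriction to $\Lambda^-$ of $v\wedge v'\mapsto[\tau v,v']+[v,\tau v']$. The source of $\delta$ has dimension $12$ and the target has dimension at least $24$. Fix $\sigma\in\Hom(\Lambda^-,T)$ outside the image of $\delta$.

Let $\g=V\oplus\Lambda^+\oplus T$, with $T$ central, $[\Lambda^+,\Lambda^+]=0$, the above bracket on $\Lambda^+\otimes V$, and
\[
[v,v']=(v\wedge v')^++\sigma\big((v\wedge v')^-\big)\qquad(v,v'\in V).
\]
The Jacobi identity follows from that in $L_3$. The Lie algebra $\g$ is generated by $V$, with $\g'=\Lambda^+\oplus T$ and $\gamma_3\g=T$.

Let $Q$ be the subgroup of $\exp\g$ generated by the exponentials of a basis of $V$. It is torsion-free of class $3$, with rational Mal'cev completion $\exp\g$. The group $Q/Q'$ has four generators and rank four, so $Q/Q'\cong\Z^4$.

\begin{proposition}\label{prop:Q}
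The subgroup $Q'$ is its own centralizer. Every endomorphism of $Q$ is an automorphism or has abelian image.
\end{proposition}
\begin{proof}
The subspace $\{v\in V\otimes\R:[\Lambda^+,v]=0\}$ is $SO(4)$-invariant, and it is proper because $T\ne0$. So it is zero. Hence the abelian ideal $\g'$ is its own centralizer, and so is $Q'=Q\cap\exp\g'$.

An endomorphism of $Q$ induces an endomorphism $\theta$ of $\g$, and a linear map $g$ of $V=\g/\g'$. Since $\theta$ acts on $\g'/T=\Lambda^2V/\Lambda^-$, we have $g\Lambda^-\subseteq\Lambda^-$.

\noindent\textit{Case $\det g=0$.} Each coordinate of $(v,v')\mapsto(gv\wedge gv')^+$ is a degenerate form vanishing on $\Lambda^-$, so it is zero by (b). By (a), $g$ has rank at most $1$. Thus for $v\in V$ we can write $\theta(v)=\chi(v)v_0+\tau(v)$, with $v_0\in V$, $\chi\in V^*$ and $\tau(v)\in\g'$. It follows that $\theta(\g')\subseteq T$ and $\theta(T)=0$. So the alternating map
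\[
(v,v')\longmapsto\theta[v,v']=\chi(v)[v_0,\tau v']-\chi(v')[v_0,\tau v]
\]
vanishes on $\Lambda^-$. Its coordinates have rank at most $2$, so they are zero by (b). Hence $\theta$ has abelian image.

\noindent\textit{Case $\det g\ne0$.} By (c), $g=\lambda g_0$ with $\lambda>0$ and $g_0\in SO(4)$. Write $\theta(v)\equiv gv+\tau(gv)$ modulo $T$, with $\tau\in\Hom(V,\Lambda^+)$. The map $\theta$ acts on $T$ through the natural action of $g$. Applying $\theta$ to the formula for $[v,v']$ gives
\[
g\,\sigma(r)=\sigma(gr)+(\delta\tau)(gr)\qquad(r\in\Lambda^-).
\]
So $g$ fixes the non-zero class of $\sigma$ in $(\operatorname{coker}\delta)\otimes\R$. On this space $SO(4)$ preserves a norm, and the scalar $\lambda$ acts as $\lambda^3\lambda^{-2}=\lambda$. Hence $\lambda=1$ and $\det g=1$. The endomorphism is therefore onto modulo $Q'$, and so it is onto. It is an automorphism because finitely generated nilpotent groups are Hopfian.
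\end{proof}

\section{The central extension \texorpdfstring{$K$}{K}}\label{section:K}

\begin{proposition}\label{prop:K}
Let $W$ be a finitely generated abelian group and let $A$ be a non-trivial subgroup of $\Aut(W)$. There is a group $K$ that contains $W$ as a central subgroup, with an action of $A$ extending the action on $W$, such that $S=K/W$ and $\Gamma=S\rtimes A$ satisfy the following.
\begin{enumerate}
\item $K$ is perfect and contains a non-abelian free group. It is finitely presented if $W$ is finite, and torsion-free if $W$ is torsion-free.
\item $\Gamma$ acts faithfully on $K$, with $S$ acting by conjugation. Every non-trivial endomorphism of $K$ has the form $k\mapsto k^\gamma$ with $\gamma\in\Gamma$.
\item A nilpotent subgroup of $\Gamma$ is cyclic or conjugate into $A$. An element of finite order lies in $S$ or is conjugate into $A$.
\item No non-trivial element of $A$ commutes with a non-trivial element of $S$.
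\end{enumerate}
\end{proposition}

We use the groups
\[
\tilde R=\langle r_1,r_2,r_3\mid r_1^2=r_2^3=r_3^7=r_1r_2r_3\rangle,\qquad R=\tilde R/\langle z\rangle,
\]
where $z$ is the central element $r_1r_2r_3$. Their properties are listed in Lemma~\ref{lemma:R}.

Choose generators $w_1,\dots,w_m$ of $W$, forming a basis if $W$ is torsion-free. Let $D$ be the free group on symbols $d_a$, $a\in A$, with the action $(d_a)^{a'}=d_{aa'}$. Then $D\rtimes A=\langle d_1\rangle*A$, and the centralizer of $D$ in this free product is trivial.

The group $A$ is countable. By Lemma~\ref{lemma:R}(4) we can choose subgroups $D_1,\dots,D_m\cong D$ of $R$, generated by disjoint parts of a basis of a free subgroup that is malnormal in $\Aut(R)$. Then
\begin{equation}\label{eq:malnormal}
\alpha\in\Aut(R),\ \ \alpha(D_i)\cap D_j\ne1\quad\Longrightarrow\quad i=j\ \text{ and }\ \alpha\in D_i,
\end{equation}
where $R$ is identified with its group of inner automorphisms. Fix homomorphisms $\iota_j\colon D\to\tilde R$ lifting isomorphisms $D\to D_j$.

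For $\omega=(j,a)\in\{1,\dots,m\}\times A$ put
\[
K_\omega=(\tilde R\times W)\big/\big\langle(z^{-1},w_j^{\,a})\big\rangle.
\]
As $z$ has infinite order, $K_\omega$ is a central extension of a copy $R_\omega$ of $R$ by $W$. Embed $D\times W$ in $K_\omega$ by $(d^a,w)\mapsto(\iota_j(d),w)$. Let $K$ be the free product of all the $K_\omega$, amalgamated along $D\times W$. An element $a'\in A$ acts on $K$ by the isomorphisms
\[
K_{(j,a)}\to K_{(j,aa')},\qquad(r,w)\mapsto(r,w^{a'}),
\]
which agree on $D\times W$. The quotient $S$ is the free product of the $R_\omega$, amalgamated along $D$.

Regard $S$ as the fundamental group of a star of groups, with $D$ at the centre $o$, with $R_\omega$ at the leaf $o_\omega$, and with all edge groups equal to $D$. Then $\Gamma$ acts on the Bass--Serre tree without inversions. Since $A$ permutes the indices $\omega$ freely, the stabilizers of $o$, $o_\omega$ and the edge $[o,o_\omega]$ are $D\rtimes A$, $R_\omega$ and $D$. The neighbours of $o$ are exactly the $o_\omega$.

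\begin{lemma}\label{lemma:tree}
The vertices fixed by a non-trivial element of $D$ are $o$ and its neighbours. The centralizer of a non-trivial element of $\Gamma$ fixes a vertex or is infinite cyclic.
\end{lemma}
\begin{proof}
By \eqref{eq:malnormal}, $D$ is malnormal in each $R_\omega$. So a non-trivial element of $D$ fixes only one edge at $o_\omega$, which proves the first claim.

An element that fixes two vertices fixes an edge, so it is conjugate into $D$. Thus the fixed set of $\gamma\ne1$ is empty, a single vertex, or a star. In the last two cases the centralizer of $\gamma$ fixes that vertex or the centre of that star. In the first case it acts by translations on the axis of $\gamma$. This action is faithful, because no non-trivial element fixes a line.
\end{proof}

\begin{lemma}\label{lemma:iso}
Let $\mu\colon R_{(j,a)}\to R_{(j',a')}$ be an isomorphism with $\mu(D)\subseteq D$. Then $j=j'$, and $\mu$ is conjugation by an element of the coset $Da^{-1}a'$ in $D\rtimes A$.
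\end{lemma}
\begin{proof}
As an automorphism of $R$, the map $\mu$ sends $D_j$ into $D_{j'}$. By \eqref{eq:malnormal}, $j=j'$ and $\mu$ is conjugation by an element of $D_j$. The map $R_{(j,a)}\to R_{(j,a')}$ given by the identity of $R$ is conjugation by $a^{-1}a'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
(1) The images of the perfect group $\tilde R$ in the $K_\omega$ contain all the $w_j$, so they generate $K$. Hence $K$ is perfect, and it contains $D$. If $W$ is finite, then so is $A$, and $K$ is an amalgam of finitely many finitely presented groups along a finitely generated one. If $W$ is torsion-free, then $w_j^{\,a}$ is part of a basis. So each $K_\omega\cong\tilde R\times\Z^{m-1}$ is torsion-free, and so is $K$.

(3) A non-trivial nilpotent subgroup centralizes a non-trivial element. By Lemma~\ref{lemma:tree} it is cyclic or conjugate into some $R_\omega$ or into $\langle d_1\rangle*A$. Centralizers of non-trivial elements are cyclic in $R$. In the free product they are cyclic or conjugate into $A$. This proves the first claim. The second holds because an element of finite order fixes a vertex.

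(4) A non-trivial $a\in A$ fixes $o$ and no edge. So its centralizer lies in $\langle d_1\rangle*A$, and hence in $A$.

(2) An element of $\Gamma$ that acts trivially on $K$ acts trivially on $W$. So it lies in $S$ and is central there. It is then trivial by Lemma~\ref{lemma:tree}, since $S$ is not cyclic and fixes no vertex.

Let $\theta$ be a non-trivial endomorphism of $K$, and consider the composite
\[
\theta_\omega\colon\tilde R\to K_\omega\xrightarrow{\ \theta\ }K\to S.
\]
Its image is perfect and fixes a vertex. Indeed, this follows from Lemma~\ref{lemma:R}(2) if $\theta_\omega(z)=1$, and from Lemma~\ref{lemma:tree} otherwise. The vertex stabilizers in $S$ are free or isomorphic to $R$. By Lemma~\ref{lemma:R}(3), the image is either trivial or the whole stabilizer of a vertex $v_\omega$ of the second kind. In both cases $\theta_\omega(z)=1$.

So $\theta(W)\subseteq W$, and $\theta$ induces an endomorphism $\psi$ of $S$. It is non-trivial because $K$ is perfect. Since $R$ is Hopfian, each $\psi|_{R_\omega}$ is trivial or an isomorphism onto the stabilizer of $v_\omega$. All the $R_\omega$ contain $D$, so the second alternative holds for every $\omega$.

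If $v_\omega=v_{\omega'}$, then $(\psi|_{R_{\omega'}})^{-1}\circ\psi|_{R_\omega}$ is the identity on $D$. By Lemma~\ref{lemma:iso} and the triviality of the centralizer of $D$ in $D\rtimes A$, this forces $\omega=\omega'$. So $\psi(D)$ fixes at least two vertices, and therefore an edge. After composing $\theta$ with an inner automorphism, we may assume $\psi(D)\subseteq D$.

By Lemma~\ref{lemma:tree}, every $v_\omega$ is now a neighbour of $o$. By Lemma~\ref{lemma:iso}, $\psi|_{R_\omega}$ is conjugation by some $\gamma_\omega\in D\rtimes A$. These elements act in the same way on $D$, so they all equal one element $\gamma$. Thus $\theta$ and $k\mapsto k^\gamma$ agree modulo the central subgroup $W$. Their ratio is a homomorphism from the perfect group $K$ to $W$, so they are equal.
\end{proof}

\section{The target group \texorpdfstring{$H$}{H} and locality}\label{section:H}

In this section $G$ is a finitely generated nilpotent group, $X$ is a quotient of $G$, and $\V$ is a variety that contains all abelian groups. Put
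\[
U=\V(G),\qquad W=\V(X),\qquad C=C_X(W).
\]
We assume:
\begin{enumerate}
\item[(H1)] $W$ is abelian, $C\in\V$, and $X/C$ is not cyclic;
\item[(H2)] every non-surjective homomorphism $G\to X$ kills $U$;
\item[(H3)] $\Aut(X)$ has finitely many orbits on the epimorphisms $G\to X$.
\end{enumerate}
By (H1), $W\ne1$. Let $A$ and $B\cong X/C$ be the images of $\Aut(X)$ and $X$ in $\Aut(W)$. Take $K$, $S$ and $\Gamma$ from Proposition~\ref{prop:K}.

Let $X$ act on $K$ through $B$. The two copies of $W$ in $X\ltimes K$ centralize $K$, and $X$ acts on them in the same way. So we can identify them and form
\[
Y:=(X\ltimes K)\big/\{(w,w^{-1}):w\in W\}.
\]
Then $Y=XK$ and $X\cap K=W$. The subgroup $C$ centralizes $K$, and
\[
Y/K=X/W,\qquad Y/C=S\rtimes B\subseteq\Gamma.
\]
The preimage of $B$ in $Y$ is $X$. An automorphism $\alpha$ of $X$ with image $a\in A$ extends to $Y$ by $xk\mapsto\alpha(x)k^a$.

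\begin{lemma}\label{lemma:conjugate}
If $\varphi\colon G\to Y$ does not kill $U$, then $\varphi(G)$ is conjugate to $X$.
\end{lemma}
\begin{proof}
Let $N$ be the image of $G$ in $S\rtimes B$. Suppose $N$ is conjugate into $A$. Since $\Gamma=SA$, the conjugating element can be taken in $S$, and it then conjugates $N$ into $B$. So a conjugate of $\varphi$ takes values in $X$, and it is onto $X$ by (H2).

Otherwise $N$ is cyclic by Proposition~\ref{prop:K}(3). Let it be generated by the image of $y=xk$, with $x\in X$ and $k\in K$. Then $\varphi(G)\subseteq\langle y\rangle C$ and $\varphi(U)\subseteq\varphi(G')\subseteq C$. We show that $\varphi(U)=1$, a contradiction.

If $N$ is infinite, then $\langle y\rangle C=\langle y\rangle\ltimes C$. This group maps to $X$ by $y\mapsto x$ and the identity on $C$. The image $\langle x\rangle C$ is proper by (H1), so the composite with $\varphi$ kills $U$ by (H2). Hence $\varphi(U)=1$.

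If $N$ is finite, then $N\subseteq S$ by Proposition~\ref{prop:K}(3), and we may take $y\in K$. Then $\langle y\rangle C$ is a quotient of $\Z\times C\in\V$, so again $\varphi(U)=1$.
\end{proof}

Every epimorphism $\pi\colon G\to X$ maps $U$ onto $W$. The formula $\pi(u)^{\pi(g)}=\pi(u^g)$ shows that $\pi|_U$ determines the composite $G\to X\to B$. The group $A$ acts freely on the set of restrictions $\pi|_U$, with finitely many orbits by (H3). Choose epimorphisms $\pi_1,\dots,\pi_n$ whose restrictions represent these orbits.

Let $G$ act on the $i$-th factor of $K^n$ through $\pi_i$. Then $U$ acts trivially, and we define
\[
H:=(G\ltimes K^n)\big/\big\{\big(u,\pi_1(u)^{-1},\dots,\pi_n(u)^{-1}\big):u\in U\big\}.
\]
The subgroup we factor out is normal and meets $K^n$ trivially. So there is an exact sequence
\begin{equation}\label{eq:extension}
1\to K^n\to H\to G/U\to1.
\end{equation}
Let $f\colon G\to H$ be the natural map.

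\begin{theorem}\label{thm:local}
Under \textup{(H1)--(H3)}, the homomorphism $f$ is local.
\end{theorem}
\begin{proof}
The map $g\cdot(k_i)_i\mapsto\big((\pi_i(g)k_i)_i,\,gU\big)$ identifies $H$ with the fibre product of
\begin{equation}\label{eq:pullback}
Y^n\longrightarrow(X/W)^n\longleftarrow G/U,
\end{equation}
because it is a map of extensions of $G/U$ by $K^n$. It is therefore enough to show that $G/U$, $X/W$ and $Y$ are $f$-local.

The first two are nilpotent groups in $\V$. A homomorphism to such a group kills $U$ if it starts at $G$, and kills the perfect group $K^n$ if it starts at $H$. In both cases it is the same thing as a homomorphism from $G/U$. So these two groups are $f$-local.

Let $\theta\colon H\to Y$ be a homomorphism, and let $\theta_j$ be its restriction to the $j$-th factor of $K^n$. Since $Y/K$ is nilpotent, $\theta_j$ is an endomorphism of $K$. By Proposition~\ref{prop:K}(2) it is trivial or an automorphism. The images of the $\theta_j$ commute with one another, so at most one is non-trivial. If $\theta_j$ is given by $\gamma\in\Gamma$, and $a$ is the image of $\gamma$ in $A$, then
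\begin{equation}\label{eq:onU}
\theta f(u)=\pi_j(u)^a\qquad(u\in U).
\end{equation}
In particular, $\theta f$ kills $U$ if and only if $\theta$ kills $K^n$. By \eqref{eq:extension}, a homomorphism $G\to Y$ that kills $U$ has exactly one extension to $H$.

Now let $\varphi\colon G\to Y$ be non-trivial on $U$. We may compose $\varphi$ with automorphisms of $Y$. By Lemma~\ref{lemma:conjugate}, we may thus assume that $\varphi(G)=X$ and $\varphi|_U=\pi_i|_U$ for some $i$. Then $\varphi$ and $\pi_i$ induce the same map $G\to B$.

\emph{Existence.} The formula $g\cdot(k_1,\dots,k_n)\mapsto\varphi(g)k_i$ defines a homomorphism $G\ltimes K^n\to Y$. It descends to $H$ because $\varphi|_U=\pi_i|_U$.

\emph{Uniqueness.} Suppose $\theta f=\varphi$. Exactly one $\theta_j$ is non-trivial, and it is given by some $\gamma\in\Gamma$. By \eqref{eq:onU} and the choice of the representatives, $j=i$ and $a=1$. So $\gamma\in S$. The relation $\theta(k^{f(g)})=\theta(k)^{\varphi(g)}$ says that $\theta_i$ commutes with the action of $B$ on $K$. Since $\Gamma$ acts faithfully, $\gamma$ centralizes $B\ne1$. So $\gamma=1$ by Proposition~\ref{prop:K}(4). Hence $\theta$ is determined on $K^n$ and on $f(G)$, which generate $H$.
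\end{proof}

\begin{proof}[Proof of Theorem C]
Take $G=X=Q$ and let $\V$ be the variety of abelian groups. By Proposition~\ref{prop:Q}, $C=W=Q'$ and $X/C\cong\Z^4$, and (H1)--(H3) hold with $n=1$. So $f$ is the embedding $Q\hookrightarrow Y=H$. Both $K$ and $H/K\cong\Z^4$ are torsion-free, and $K$ contains a non-abelian free group.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $X=P$ and let $\V$ be defined by the law $\ell=1$. Proposition~\ref{prop:P} gives (H1) and (H2), and (H3) holds because $\Hom(G,P)$ is finite. So $f\colon G\to H$ is local. By \eqref{eq:extension} and Proposition~\ref{prop:K}(1), $H$ is finitely presented and contains a non-abelian free group.

Suppose now that $G$ is torsion-free. Write $G_\Q$ for its rationalization, and put
\[
H^+=H\times_{(G/U)_\Q}G_\Q.
\]
This group contains $K^n$, and the natural map $f^+\colon G\to H^+$ is injective. To prove that $f^+$ is local, we check that the three groups in the fibre product are $f^+$-local.

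Every homomorphism $\Q\to H$ is trivial. Indeed, by \eqref{eq:pullback} it is enough to check this for the residually finite group $G/U$ and for $Y$. A divisible abelian subgroup of $Y$ has cyclic or finite image in $\Gamma$ by Proposition~\ref{prop:K}(3). So it lies in the finite group $C$ and is trivial. The kernel $U_\Q$ of the surjection $H^+\to H$ is a union of homomorphic images of $\Q$. Therefore $\Hom(H^+,H)=\Hom(H,H)=\Hom(G,H)$.

The quotient $H^+/K^n$ is nilpotent. It maps to $G_\Q$ with finite kernel, and its image contains $G$. So its rationalization is $G_\Q$. Since $K^n$ is perfect, it follows that $\Hom(H^+,N)=\Hom(G_\Q,N)=\Hom(G,N)$ for every rational nilpotent group $N$. This applies to $G_\Q$ and to $(G/U)_\Q$.
\end{proof}

\section{Localizations in class three}\label{section:three}

From now on $G$ is a Heisenberg-split group of class at most $3$, and $f\colon G\to H$ is an arbitrary local homomorphism. ``Local'' means $f$-local, and the \emph{extension} of a homomorphism from $G$ to a local group is its factorization through $f$. If the homomorphism takes values in a local subgroup, so does its extension. In particular, $H$ is the only local subgroup of $H$ that contains $f(G)$. Put
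\[
Z=Z(H),\qquad E=Z(Z_2(H)).
\]

\begin{lemma}\label{lemma:centres}
\begin{enumerate}
\item For $y\in H$, the set $\{h\in H:[h,y]\in Z\}$ is a local subgroup.
\item If $[f(G),y]=1$, then $y\in Z$. If $[f(G),y]\subseteq Z$, then $y\in Z_2(H)$.
\item $E$ is an abelian normal local subgroup of $H$ that contains $Z$ and $f(G')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The centre $Z$ is local, so the subgroup $\{(h,h'):h^{-1}h'\in Z\}\cong H\times Z$ of $H\times H$ is local. The set in (1) is its preimage under $h\mapsto(h,h^y)$. For (2), apply the remark above to the centralizer of $y$ and to the subgroup in (1).

By (1), $Z_2(H)$ is an intersection of local subgroups. So it is local, and so is its centre $E$. By (2), $f(\gamma_3G)\subseteq Z$, and then $f(G')\subseteq Z_2(H)$. Finally, $Z_2(H)$ centralizes $H'$ in any group, so $f(G')\subseteq E$.
\end{proof}

Let $G^*=\Hom(G,\Z)$. For $\alpha\in G^*$ and $y\in H$, denote the extension of $x\mapsto y^{\alpha(x)}$ by $h\mapsto y^{\alpha(h)}$. Uniqueness of extensions gives the following rules.
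\begin{itemize}
\item If $\theta$ is a homomorphism to $H$ from a local subgroup containing $y$, then $\theta(y^{\alpha(h)})=\theta(y)^{\alpha(h)}$.
\item The map $\alpha_h\colon u\mapsto u^{\alpha(h)}$ is an endomorphism of $E$ that preserves $Z$. It is additive in $\alpha$ and in $h$.
\end{itemize}
The commutator map $E\times H\to Z$ is a homomorphism in each variable. Hence
\begin{equation}\label{eq:bilinear}
[u^{\alpha(h)},v^{\beta(k)}]=\alpha_h\beta_k[u,v]\qquad(u\in E,\ v\in H).
\end{equation}
A function $H\times H\to Z$ is a \emph{coboundary} if it has the form $e(hk)e(h)^{-1}e(k)^{-1}$ for some function $e\colon H\to Z$.

Let $a,b$ be the free generators of $\Heis$. A homomorphism $\rho\colon G\to\Heis$ has \emph{coordinates} $\alpha,\beta\in G^*$, defined by $\rho(x)\equiv a^{\alpha(x)}b^{\beta(x)}$ modulo $\Heis'$. The next lemma is the main step.

\begin{lemma}\label{lemma:coboundary}
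Let $\alpha,\beta$ be the coordinates of a homomorphism $\rho\colon G\to\Heis$. For $u\in E$ and $v\in f(G)$, the function $(h,k)\mapsto\alpha_h\beta_k[u,v]$ is a coboundary.
\end{lemma}
\begin{proof}
Let $N$ be the smallest local subgroup of $H$ containing $E$ and $v$. Any two elements of $E\cup\{v\}$ commute modulo $Z$. Applying Lemma~\ref{lemma:centres}(1) once in each variable gives $N'\subseteq Z$.

Put $N_0=C_N(E)$ and $M=C_N(N_0)$. Then $E\subseteq M\subseteq N_0$, so $M$ is abelian. It is also the kernel of the homomorphism
\[
N\to\Hom(N_0,Z),\qquad y\mapsto[\,\cdot\,,y].
\]
The target is local, being the equalizer of two maps between powers of $Z$. So $N\times_{N/M}N$ is local. Consequently, if two homomorphisms $G\to N$ agree modulo $M$, then so do their extensions.

For $u'\in E$ and $v'\in vE$, there is a homomorphism $\Heis\to N$ with $a\mapsto u'$ and $b\mapsto v'$. Let $\theta_{u',v'}\colon H\to N$ be the extension of its composite with $\rho$. All these maps agree modulo $M$, and $\theta_{1,v'}(h)=v'^{\,\beta(h)}$.

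Since $M$ is abelian and normal in $N$, the pointwise product $\theta_1\theta_2^{-1}\theta_3$ of three homomorphisms to $N$ that agree modulo $M$ is again a homomorphism. We apply this both on $\Heis$ and on $H$. Comparing values at $a$ and $b$, and using uniqueness of extensions, we get
\begin{equation}\label{eq:malcev}
\theta_{u,v'}=\theta_{1,v'}\,\theta_{1,v}^{-1}\,\theta_{u,v},\qquad
\theta_{uz,v'}(h)=\theta_{u,v'}(h)\,z^{\alpha(h)}\quad(z\in Z).
\end{equation}

Define $e(h)\in N$ by
\[
\theta_{u,v}(h)=v^{\beta(h)}\,u^{\alpha(h)}\,e(h).
\]
Let $y\in f(G)$. Then $u^y=uz$ with $z\in Z$, and $v'=v^y$ lies in $vE$ by Lemma~\ref{lemma:centres}(3). Conjugating the defining equation by $y$ gives
\[
\theta_{uz,v'}(h)=v'^{\,\beta(h)}\,u^{\alpha(h)}z^{\alpha(h)}\,e(h)^y.
\]
On the other hand, \eqref{eq:malcev} gives
\[
\theta_{uz,v'}(h)=v'^{\,\beta(h)}\,u^{\alpha(h)}\,e(h)\,z^{\alpha(h)}.
\]
So $e(h)^y=e(h)$, and $e(h)\in Z$ by Lemma~\ref{lemma:centres}(2). The identity $\theta_{u,v}(hk)=\theta_{u,v}(h)\theta_{u,v}(k)$ now reads
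\[
e(hk)=e(h)\,e(k)\,[u^{\alpha(h)},v^{\beta(k)}],
\]
and \eqref{eq:bilinear} finishes the proof.
\end{proof}

We now write $E$ additively. A \emph{derivation} on $H$ is a map $d\colon H\to E$ with $d(hk)=d(h)^k+d(k)$. Derivations on $G$ are defined in the same way, with $G$ acting through $f$.

\begin{proposition}\label{prop:derivations}
Every derivation $d\colon G\to E$ extends along $f$ to a derivation $H\to E$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_r\in G$ lift a basis of $G/G'$, with dual basis $\chi_1,\dots,\chi_r\in G^*$. Put $u_i=d(x_i)$ and $z_{ij}=[u_i,f(x_j)]$, and let $Z_0\subseteq Z$ be generated by the $z_{ij}$.

Modulo $Z$, the map $d$ is a homomorphism. So $\zeta(x)=d(x)-\sum_i\chi_i(x)u_i$ lies in $Z$, and
\[
\zeta(xy)-\zeta(x)-\zeta(y)=[d(x),f(y)]=\sum_{i,j}\chi_i(x)\chi_j(y)z_{ij}=:\tau(x,y).
\]
We view $\tau$ as an element of $G^*\otimes G^*\otimes Z_0$. It vanishes when either argument lies in $G'$. Hence $\zeta|_{G'}$ is a homomorphism, and $xy=yx[x,y]$ gives
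\[
\zeta([x,y])=\tau(x,y)-\tau(y,x).
\]
So $\zeta$ induces a homomorphism $G'/\gamma_3G\to Z_0$.

Since $G$ is Heisenberg-split, this homomorphism factors through $(\Heis')^n$. Let $\alpha_s,\beta_s$ be the coordinates of the components of $G\to\Heis^n$. We obtain $z_1,\dots,z_n\in Z_0$ with
\[
\tau(x,y)-\tau(y,x)=\sum_s\big(\alpha_s(x)\beta_s(y)-\alpha_s(y)\beta_s(x)\big)z_s.
\]
Thus $\tau-\sum_s\alpha_s\otimes\beta_s\otimes z_s$ is symmetric. By polarization it is a sum of terms $\alpha\otimes\alpha\otimes z$ with $z\in Z_0$. The pair $\alpha,\alpha$ gives the coordinates of $x\mapsto(ab)^{\alpha(x)}$. So $\tau$ is an integral combination of tensors $\alpha\otimes\beta\otimes z_{ij}$ to which Lemma~\ref{lemma:coboundary} applies.

The function $(h,k)\mapsto\alpha_h\beta_kz$ is additive in each of $\alpha$, $\beta$ and $z$. Hence there is $e\colon H\to Z$ with
\[
e(hk)-e(h)-e(k)=\sum_{i,j}(\chi_i)_h(\chi_j)_kz_{ij}.
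\]
Put $\hat d(h)=\sum_i(\chi_i)_hu_i+e(h)$. We have $[u_i,k]=\sum_j(\chi_j)_kz_{ij}$, because both sides are homomorphisms $H\to Z$ that agree on $f(G)$. Therefore
\[
\hat d(hk)-\hat d(h)-\hat d(k)=\sum_i(\chi_i)_h[u_i,k]=[\hat d(h),k],
\]
so $\hat d$ is a derivation. The difference $\hat df-d$ is a derivation with values in $Z$, that is, a homomorphism $G\to Z$. Subtracting its extension from $\hat d$ gives the required derivation.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose $h\in H$ satisfies $[f(G),h]\subseteq E$. Then $x\mapsto[f(x),h]$ is a derivation $G\to E$. Let $\hat d$ extend it to $H$. The map $k\mapsto k\,\hat d(k)$ is an endomorphism of $H$ that agrees with conjugation by $h$ on $f(G)$, and therefore everywhere. So $[H,h]\subseteq E$.

By Lemma~\ref{lemma:centres}(3), this applies to every $h\in f(G)$, and gives $[H,f(G)]\subseteq E$. It then applies to every $h\in H$, and gives $H'\subseteq E\subseteq Z_2(H)$. Hence $\gamma_4H=1$.
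\end{proof}

\begin{lemma}\label{lemma:split}
Let $\Pi$ be finitely generated, and suppose that $\Pi/\Pi'$ and $\Pi'/\gamma_3\Pi=\Lambda^2(\Pi/\Pi')/\mathcal R$ are torsion-free. If the integral alternating forms vanishing on $\mathcal R$ are generated by decomposable forms $\alpha\wedge\beta$, then $\Pi$ is Heisenberg-split.
\end{lemma}
\begin{proof}
Lift a basis of $\Pi/\Pi'$ to $x_1,\dots,x_r$. Then $\Pi/\gamma_3\Pi=N_{r,2}/\mathcal R$. If $\alpha\wedge\beta$ vanishes on $\mathcal R$, then $x_i\mapsto a^{\alpha(x_i)}b^{\beta(x_i)}$ defines a homomorphism $\Pi\to\Heis$, which induces $\alpha\wedge\beta$ on $\Pi'/\gamma_3\Pi$. A finite generating set of the dual of this free abelian group defines a split injection into $\Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Pi$ be free of rank $r$, or one of the other groups in the statement, and put $G=\Pi/\gamma_{c+1}\Pi$. In each case $\Pi$ maps onto a free group of rank $2$. So for $c\ge4$ the group $G$ maps onto $P$, and Theorem~B applies. This includes the embedding, since $N_{r,c}$ is torsion-free.

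For $c\le3$ we use Theorem~D. An abelian $G$ is Heisenberg-split here, and for $c=2,3$ it is enough to check Lemma~\ref{lemma:split} for $\Pi$.

For a free or right-angled Artin group, $\mathcal R$ is spanned by the $x_i\wedge x_j$ with $x_i,x_j$ commuting generators. Its annihilator is spanned by the remaining $x_i^*\wedge x_j^*$.

For a surface group, $\mathcal R$ is spanned by $\sum_ia_i\wedge b_i$. Its annihilator is spanned by
\[
a_i^*\wedge a_j^*,\quad b_i^*\wedge b_j^*,\quad a_i^*\wedge b_j^*,\quad(a_i^*+a_j^*)\wedge(b_i^*-b_j^*)\qquad(i\ne j).\qedhere
\]
\end{proof}

\begin{remark}
Every alternating form on $\Z^3$ is decomposable. So Theorem~D covers every group of class $3$ on at most three generators for which $G/G'$ and $G'/\gamma_3G$ are torsion-free. The group $Q$ lies at the opposite extreme: by (b) of Section~\ref{section:Q}, every homomorphism $Q\to\Heis$ has abelian image.
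\end{remark}

\appendix
\section{The triangle group}

The group $R$ of Section~\ref{section:K} is the $(2,3,7)$ triangle group, a cocompact Fuchsian group. Recall that a subgroup $F$ of a group is \emph{malnormal} if $F\cap F^g=1$ for all $g\notin F$.

\begin{lemma}\label{lemma:R}
\begin{enumerate}
\item $\tilde R$ is perfect and torsion-free, and $z$ has infinite order.
\item $R$ is Hopfian, and its non-trivial elements have cyclic centralizers. In particular, $R$ has trivial centre. Every action of $R$ on a tree without inversions fixes a vertex.
\item The only perfect subgroups of $R$ are $1$ and $R$.
\item $R$ contains a free subgroup of countably infinite rank that is malnormal in $\Aut(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The abelianization of $\tilde R$ has order $42\,\big|1-\frac12-\frac13-\frac17\big|=1$. By \cite[\S3]{Milnor}, $\tilde R$ is the preimage of $R$ in the universal cover of $PSL_2(\R)$. That cover is torsion-free, and $z$ generates its infinite cyclic centre.

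(2) The first two properties hold for all cocompact Fuchsian groups. The fixed point property holds because $r_1$, $r_2$ and $r_1r_2$ have finite order in $R$ and generate it \cite[I.6.5]{Serre}.

(3) A subgroup of infinite index is a free product of cyclic groups \cite{HKS}, so it is not perfect unless it is trivial. A perfect subgroup of finite index is a cocompact Fuchsian group of genus $0$. Its periods are pairwise coprime and belong to $\{2,3,7\}$. So its signature is $(2,3,7)$, and comparing covolumes shows that its index is $1$.

(4) Automorphisms of cocompact Fuchsian groups are induced by homeomorphisms of the plane \cite{Macbeath}, and triangle groups are rigid. So $\Aut(R)$ is the reflection group of the $(2,3,7)$ triangle, and it contains $R$ with index $2$. This is a non-elementary hyperbolic group with no non-trivial finite normal subgroup. Every such group contains malnormal free subgroups of each finite rank \cite[Theorem~6.14 and Proposition~4.33]{DGO}.

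Take one of rank $3$ in $\Aut(R)$. After a change of basis, two of its basis elements lie in $R$. Free factors are malnormal, and malnormality is transitive. So these two elements generate a subgroup $F_0\subseteq R$ that is malnormal in $\Aut(R)$.

By the same theorem, choose inductively malnormal subgroups $F_i*\langle y_i\rangle$ of $F_{i-1}$, with $F_i$ free of rank $2$ and $y_i\ne1$. If $J$ is malnormal in $F$, then $J*J'$ is malnormal in $F*J'$ for every group $J'$, by the normal form in free products. Hence $F_i*\langle y_1,\dots,y_i\rangle$ is malnormal in $F_0$, and so is its free factor $\langle y_1,\dots,y_i\rangle$. The increasing union $\langle y_1,y_2,\dots\rangle$ is the required subgroup.
\end{proof}

\section*{Use of artificial intelligence}
The results, proofs and text of this paper were produced by an AI system. They have not been checked by a human referee.

\begin{thebibliography}{DGO17}

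\bibitem[AIP21]{AIP}
D.~Akhtiamov, S.~O.~Ivanov and F.~Pavutnitskiy, \emph{Right exact localizations of groups}, Israel J. Math. \textbf{242} (2021); arXiv:1905.07612.

\bibitem[Asc04]{Aschbacher}
M.~Aschbacher, \emph{On a question of Farjoun}, in: Finite groups 2003, de Gruyter, 2004.

\bibitem[Cas00]{Casacuberta}
C.~Casacuberta, \emph{On structures preserved by idempotent transformations of groups and homotopy types}, Contemp. Math. \textbf{262} (2000), 39--68.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[GRS02]{GRS}
R.~G\"obel, J.~L.~Rodr\'iguez and S.~Shelah, \emph{Large localizations of finite simple groups}, J. Reine Angew. Math. \textbf{550} (2002), 1--24.

\bibitem[HKS72]{HKS}
A.~H.~M.~Hoare, A.~Karrass and D.~Solitar, \emph{Subgroups of infinite index in Fuchsian groups}, Math. Z. \textbf{125} (1972), 59--69.

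\bibitem[IK26]{IK}
S.~O.~Ivanov and G.~Kadantsev, \emph{A non-nilpotent localization of a finite $p$-group}, arXiv:2610.16241.

\bibitem[IKK26]{IKK}
S.~O.~Ivanov, G.~Kadantsev and A.~Krasilnikov, \emph{Ring-induced localizations of nilpotent groups}, arXiv:2606.15392.

\bibitem[Lib00]{Libman}
A.~Libman, \emph{Cardinality and nilpotency of localizations of groups and $G$-modules}, Israel J. Math. \textbf{117} (2000), 221--237.

\bibitem[Mac67]{Macbeath}
A.~M.~Macbeath, \emph{The classification of non-euclidean plane crystallographic groups}, Canad. J. Math. \textbf{19} (1967), 1192--1205.

\bibitem[Mil75]{Milnor}
J.~Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, in: Knots, groups, and $3$-manifolds, Ann. of Math. Studies \textbf{84}, Princeton, 1975, 175--225.

\bibitem[O'S01]{OSullivan}
N.~O'Sullivan, \emph{Localizations of free soluble groups}, J. Group Theory \textbf{4} (2001), 89--98.

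\bibitem[Prz08]{Przezdziecki}
A.~J.~Prze\'zdziecki, \emph{Large localizations of finite groups}, J. Algebra \textbf{320} (2008); arXiv:0810.1632.

\bibitem[Ser80]{Serre}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
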